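\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\setlist[enumerate]{label=$(\arabic*)$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\MY}{MY}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
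\newcommand{\reg}{\mathrm{reg}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[The optimal equivariant Miyaoka--Yau inequality]{The optimal equivariant Miyaoka--Yau inequality for K\"ahler--Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the normalized equivariant Miyaoka--Yau number of a weighted K-semistable klt Fano variety is at least $-\sigma^2$, where $\sigma^2$ is the variance of the soliton Hamiltonian. Equality characterizes quasi-\'etale quotients of projective space, and the coefficient of $\sigma^2$ is optimal in every dimension $n\geq2$. This extends the inequality of Hisamoto--Iwai to singular varieties and reduces its correction term by a factor of order $n$. We also show that no correction is needed when $n\geq5$ and $\sigma$ is below an explicit threshold of order $\sqrt n$. For $n\leq4$ there is no such threshold.
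\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Miyaoka--Yau inequality \cite{CO75,Miy77,Yau77} says that a compact K\"ahler--Einstein manifold $(X,\omega)$ of dimension $n$ satisfies
\[
\bigl(2(n+1)c_2(X)-nc_1(X)^2\bigr)\cdot\{\omega\}^{n-2}\geq0.
\]
With the orbifold Chern class $\widehat c_2$ in place of $c_2$, it remains true for K-semistable klt Fano varieties \cite{GKP22,DGP24}. The K-unstable case is treated in \cite{HI26a}.

A K\"ahler--Ricci soliton does not suffice for this inequality. For manifolds carrying one, Bednarek \cite{Bed26} bounded the defect using a supremum norm of the divergence of the soliton field. Hisamoto--Iwai \cite{HI26b} obtained a metric-independent statement by using the equivariant intersection numbers of \cite{Ino20,HL24}.

To recall their result, let $\T$ be a compact torus acting effectively on a klt Fano variety $X$, and let $\xi\in\mathfrak t=\operatorname{Lie}\T$. Represent $c_1^\T(X)$ by $\omega+\mu$, where $\mu$ is the moment map, and put $\mu_\xi=\langle\mu,\xi\rangle$. We set
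\begin{gather*}
V\coloneqq(e^{c_1^\T(X)})_\T(\xi)=\int_Xe^{\mu_\xi}\omega^{[n]},
\qquad
\sigma^2\coloneqq\frac1V\int_X\mu_\xi^2e^{\mu_\xi}\omega^{[n]},\\
\MY(X,\xi)\coloneqq\frac1V\Bigl(\bigl(2(n+1)\widehat c_2^{\,\T}(X)-nc_1^\T(X)^2\bigr)\cdot e^{c_1^\T(X)}\Bigr)_\T(\xi).
\end{gather*}
The class $\widehat c_2^{\,\T}(X)$ is defined in Subsection \ref{subsec-c2}. If $X$ is smooth and has a soliton with vector $\xi$, then \cite[Theorem 1.1]{HI26b} states that
\begin{equation}\label{eq-HI}
\MY(X,\xi)\geq-2(n+1)\ell_\xi^2,
\qquad
\ell_\xi\coloneqq\frac1{2V}\int_X\left|\frac{Ve^{-\mu_\xi}}{\int_X\omega^{[n]}}-1-\mu_\xi\right|e^{\mu_\xi}\omega^{[n]}.
\end{equation}
Some correction is necessary, because $\MY(X,\xi)<0$ for a toric sixfold \cite[Theorem 1.2]{HI26b}. The same paper asks whether its methods extend to singular varieties.

Our main result has an optimal correction term and allows klt singularities. We call $(X,\xi)$ \emph{K-semistable} if $X$ is weighted K-semistable for the weight $e^{\mu_\xi}$ in the sense of \cite{HaLi23,BLXZ23}. This holds whenever $X$ has a possibly singular K\"ahler--Ricci soliton with vector $\xi$.

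\begin{thm}\label{thm-main}
Let $X$ be a klt Fano variety of dimension $n\geq2$, and assume that $(X,\xi)$ is K-semistable. Then
\begin{equation}\label{eq-main}
\MY(X,\xi)\geq-\sigma^2>-n.
\end{equation}
Moreover, $\MY(X,\xi)=-\sigma^2$ if and only if $\xi=0$ and $X\cong\PP^n/\Gamma$ for a finite group $\Gamma$ acting freely in codimension one.
\end{thm}

The first inequality in \eqref{eq-main} is equivalent to the following linear inequality between equivariant Chern numbers:
\[
\Bigl(\bigl(2(n+1)\widehat c_2^{\,\T}(X)-(n-1)c_1^\T(X)^2-n(n-1)\bigr)\cdot e^{c_1^\T(X)}\Bigr)_\T(\xi)\geq0.
\]
By Proposition \ref{prop-compare}, it is strictly stronger than \eqref{eq-HI} whenever $\xi\neq0$. Moreover $\sigma^2\leq9\ell_\xi^2$, so the gain grows at least linearly with $n$.

When $\sigma$ is small relative to $\sqrt n$, we can do better.

\begin{thm}\label{thm-refined}
In the setting of Theorem \ref{thm-main}, define $\rho\geq0$ by $(n-1)\rho(\rho+1)=2\sigma(\sigma+1)$. Then
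\[
\MY(X,\xi)\geq\frac{n-4-2(n-1)\rho}{n+2}\,\sigma^2.
\]
In particular, the uncorrected inequality $\MY(X,\xi)\geq0$ holds if
\[
n\geq5\qquad\text{and}\qquad\sigma(\sigma+1)\leq\frac{3(n-2)(n-4)}{8(n-1)}.
\]
\end{thm}

Together these bounds are sharp at both ends of the range $0\leq\sigma^2<n$. In the next statement, $\xi$ is always the soliton vector.

\begin{thm}[{= Examples \ref{ex-large} and \ref{ex-small}}]\label{thm-sharp}
\leavevmode
\begin{enumerate}
\item Fix $n\geq2$. For $X=\PP(1,\dots,1,d)$, we have $\MY(X,\xi)\to-n$ and $\sigma^2\to n$ as $d\to\infty$.
\item For the Fano manifolds $X=\PP_{\PP^{n-1}}(\cO\oplus\cO(n-1))$, both $\MY(X,\xi)+n$ and $n-\sigma^2$ tend to $0$ as $n\to\infty$.
\item Fix $n\geq2$. There is a sequence of weighted projective spaces with $0<\sigma\to0$ and $\MY(X,\xi)/\sigma^2\to\frac{n-4}{n+2}$. If $n\leq4$, it can be chosen with $\MY(X,\xi)<0$.
\end{enumerate}
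\end{thm}

Let us describe the proof. The argument of \cite{HI26b} estimates slopes of quotients of the canonical extension sheaf. We use the full curvature tensor instead, as Chen--Ogiue \cite{CO75} did for Einstein metrics. For a smooth soliton, the weighted Chern--Weil theory of Hallam--Lahdili \cite{HL24} leads to the identity
\begin{equation}\label{eq-identity}
\MY(X,\xi)+\sigma^2=\frac1V\int_X\Bigl((n+1)|\mathrm B|^2+\frac{2n}{n+2}|\Ric^\circ|^2\Bigr)e^{\mu_\xi}\omega^{[n]},
\end{equation}
where $\mathrm B$ is the Bochner tensor and $\Ric^\circ$ is the trace-free Ricci tensor.

For a singular soliton, the difficulty is to bound the curvature integral over $X_\reg$ by Chern numbers. As in \cite{Gue16,DGP24}, the natural approximations satisfy the Hermite--Einstein equation only up to an error that is small in $L^1$, whereas Chern--Weil theory requires $L^2$. We compare them with exact weighted Hermite--Einstein metrics by applying the degree formula to the graph of a bundle map. For other analytic treatments of orbifold Chern numbers, without weights, see \cite{FO25,GP26}. The use of the Poincar\'e inequality in Theorem \ref{thm-refined} is modelled on estimates for log-concave moment measures \cite{Kla14,CK26}.

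Section \ref{sec-chern} introduces $\widehat c_2^{\,\T}$ and proves a semicontinuity property, which reduces the K-semistable case to solitons. Section \ref{sec-CW} contains the curvature bound. The inequalities are proved in Section \ref{sec-MY}, and the examples are computed in Section \ref{sec-examples}. For smooth solitons, the inequalities need only the formulas of Subsection \ref{subsec-CW} and Section \ref{sec-MY}.

\medskip
\noindent{\bfseries Notation and conventions.}
Varieties are defined over $\C$, and $\G$ is the complexification of $\T$. Metrics and potentials are $\T$-invariant. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $\omega^{[n]}=\omega^n/n!$, and $\omega=\frac{\sqrt{-1}}{2\pi}g_{i\bar j}dz^i\wedge d\bar z^j$. Norms and traces are taken with $g_{i\bar j}$, and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$.

We abbreviate $\theta=\mu_\xi$ and write $\av f$ for the average of $f$ with respect to $e^\theta\omega^{[n]}$. On $X$ we put $[\beta]\coloneqq V^{-1}(\beta\cdot e^{c_1^\T(X)})_\T(\xi)$. If $(X,\xi)$ is K-semistable, then the weighted Futaki invariant vanishes, so $\av\theta=0$. Expanding $(\omega+\theta)^ke^{\omega+\theta}$ then gives
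\begin{equation}\label{eq-c1}
[c_1^\T(X)]=n,\qquad[c_1^\T(X)^2]=n(n-1)+\sigma^2.
\end{equation}

\section{Equivariant orbifold Chern classes and weighted intersection theory}\label{sec-chern}

\subsection{Weighted Chern--Weil theory}\label{subsec-CW}
We recall what we need from \cite{HL24}. Let $Y$ be a smooth projective $\G$-variety with an equivariant K\"ahler class $\alpha=\{\omega+\mu\}$. The holomorphic vector field $Z=g^{i\bar j}\theta_{\bar j}\partial_i$ depends only on $\xi$. Replacing $\omega$ by $\omega+dd^cf$ replaces $\theta$ by $\theta+Zf$. The extrema of a Hamiltonian lie at zeros of $Z$, so a lower bound $dd^cf\geq-C\omega$ gives a bound on $|Zf|$ independent of $f$. We set $L\coloneqq\Delta+Z$.

For an equivariant Hermitian bundle $(E,h)$ with curvature $F_h=F_{k\bar l}\,dz^k\wedge d\bar z^l$, define self-adjoint endomorphisms
\[
\Phi_h\coloneqq\mathcal L_Z-\nabla_Z,\qquad\cK_h\coloneqq g^{k\bar l}F_{k\bar l}+\Phi_h.
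\]
For the tangent bundle with the metric $g$, we have $\Phi_g=-\nabla Z$. Thus $\cK_g$ is the endomorphism associated with $\Ric\omega-dd^c\theta$, and the soliton equation reads $\cK_g=\Id$.

The equivariant curvature at $\xi$ is $\frac{\sqrt{-1}}{2\pi}F_h+\Phi_h$. Integrating the traces of this form and of its square against $e^{\omega+\theta}$ gives
\begin{equation}\label{eq-CW}
\begin{aligned}
\deg E\coloneqq\frac{(c_1^\T(E)\cdot e^\alpha)_\T(\xi)}{(e^\alpha)_\T(\xi)}&=\av{\tr\cK_h},\\
\frac{(2\ch_2^\T(E)\cdot e^\alpha)_\T(\xi)}{(e^\alpha)_\T(\xi)}&=\av{|\cK_h|^2-|F_h|^2}.
\end{aligned}
\end{equation}
An invariant holomorphic section $s$ satisfies $\nabla_Zs=-\Phi_hs$. The Bochner formula therefore gives
\begin{equation}\label{eq-Bochner}
L|s|^2=|\nabla s|^2-h(\cK_hs,s),\qquad L\log|s|^2\geq-\frac{h(\cK_hs,s)}{|s|^2}.
\end{equation}

\begin{thm}[{\cite[Lemma 5.5, Theorem 1.1 and Section 2]{HL24}}]\label{thm-HL}
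\leavevmode
\begin{enumerate}
\item Let $\mathcal S\subset E$ be an equivariant subsheaf, and let $\Pi$ be the generically defined orthogonal projection onto $\mathcal S$. Then
\[
\deg\mathcal S\leq\av{\tr(\Pi\cK_h)-|\bar\partial\Pi|^2}.
\]
\item Suppose that $E$ is stable, that is, $\deg\mathcal S/\rk\mathcal S<\deg E/\rk E$ for all equivariant $\mathcal S$ with $0<\rk\mathcal S<\rk E$. Then $E$ has a metric $h$ with $\cK_h=(\deg E/\rk E)\Id$.
\end{enumerate}
\end{thm}

In (1), equality holds for saturated subsheaves, and saturation does not decrease the degree \cite[Section 3.2]{HI26b}. The projection $\Pi$ is bounded and smooth outside a subvariety, so it belongs to $W^{1,2}$.

\subsection{The equivariant orbifold second Chern class}\label{subsec-c2}
Let $X$ be a klt Fano $\G$-variety. Let $X^\circ$ be the open set where $X$ has at most quotient singularities. Its complement has codimension at least three \cite[Section 9]{GKKP11}. Hence restriction identifies the equivariant Chow groups $\CH^\G_k(X)$ and $\CH^\G_k(X^\circ)$ of \cite{EG98} for $k\geq n-2$.

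The variety $X^\circ$ has a canonical orbifold structure, with local groups acting freely in codimension one. The second equivariant Chern class of its orbifold tangent bundle defines
\[
\widehat c_2^{\,\T}(X)\in\CH^\G_{n-2}(X)_\Q.
\]
We put $2\widehat{\ch}{}_2^{\T}(X)=c_1^\T(X)^2-2\widehat c_2^{\,\T}(X)$. Intersection numbers are defined by capping with powers of $c_1^\T(X)$ and pushing forward to a point. The next lemma expresses them as integrals of smooth forms. In particular, the series defining $[\widehat c_2^{\,\T}(X)]$ converges absolutely and is continuous in $\xi$.

Fix an equivariant log resolution $\pi\colon Y_0\to X$ obtained by blowing up centres over the singular locus. Let $D=\sum D_i$ be its reduced exceptional divisor, so that $Y_0\setminus D=X_\reg$. We may replace $\G$ by a finite cover, since this affects neither $\mathfrak t$ nor the intersection numbers.

\begin{lem}\label{lem-cover}
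There are a smooth projective $\G$-variety $Y$, a generically finite equivariant surjection $q\colon Y\to Y_0$, and an equivariant vector bundle $E$ on $Y$ with the following properties. If $p=\pi\circ q$, then $E=p^*T_X$ over $X_\reg$, and
\[
p_*c_1^\T(E)=(\deg p)\,c_1^\T(X),\qquad p_*\ch_2^\T(E)=(\deg p)\,\widehat{\ch}{}_2^{\T}(X).
\]
\end{lem}

\begin{proof}
Take a linearized line bundle $A$ on $Y_0$ such that $A$ and all $A(-D_i)$ are globally generated. Ratios of their eigensections give finitely many rational eigenfunctions $f_l$ such that each $D_i$ is defined near each point by some $f_l$. Let $k$ be divisible by the orders of all local groups of $X^\circ$. After composition with $t\mapsto t^k$, the action of $\G$ lifts to a component of the cover $\{z_l^k=f_l\text{ for all }l\}$. Let $Y$ be an equivariant resolution of the normalization of $Y_0$ in this component.

An orbifold chart $\widetilde U\to\widetilde U/\Gamma$ is a $\Gamma$-torsor over the smooth locus. The local equations of the $D_i$ are $k$-th powers on $Y$. By Abhyankar's lemma, the pulled-back torsor extends to an \'etale torsor over the whole preimage of $\widetilde U/\Gamma$, and this torsor maps to $\widetilde U$ by normality. These extensions are unique. They therefore give an equivariant orbifold morphism $p^{-1}(X^\circ)\to X^\circ$.

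Pull back the orbifold tangent bundle and extend it to an equivariant coherent sheaf on $Y$. After an equivariant blow-up, its pull-back modulo torsion is a vector bundle $E$. The two identities hold over $X^\circ$ by the projection formula, and hence on $X$.
\end{proof}

\subsection{Semicontinuity}
For a surface $\Sigma$ with quotient singularities and local groups $\Gamma_x$, put $e_\orb(\Sigma)=e(\Sigma)-\sum_x(1-|\Gamma_x|^{-1})$. If $\Sigma$ is compact, this equals $\widehat c_2(\Sigma)$. The following consequence of the deformation theory of Du Val singularities is presumably familiar to experts.

\begin{lem}\label{lem-surface}
Let $(\Sigma_t)$ be a projective $\Q$-Gorenstein family of klt surfaces over a disc. Then $e_\orb(\Sigma_t)\geq e_\orb(\Sigma_0)$ for small $t$.
\end{lem}

\begin{proof}
The difference is $\sum_x(e_\orb(M_x)-|\Gamma_x|^{-1})$, where $M_x$ is the possibly singular Milnor fibre at a singular point $x\in\Sigma_0$. Passing to the local index-one cover of the total space multiplies a summand by the degree of the cover. We may thus assume that $x$ is Du Val.

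For a connected Dynkin diagram with $k$ vertices and group $\Gamma$, put $c=k+1-|\Gamma|^{-1}$. Extend $c$ additively to disjoint unions. Let $\mathsf D$ be the diagram of $x$. The singularities of $M_x$ form an induced subdiagram $\mathsf D'\subset\mathsf D$, and by simultaneous resolution the minimal resolution of $M_x$ has Euler number $k+1$ \cite{Slo80}. The summand is therefore $c(\mathsf D)-c(\mathsf D')$.

It remains to see that deleting a vertex does not increase $c$. If a connected diagram breaks into $l\leq3$ components with groups $\Gamma_i$, then $c$ decreases by
\[
2-l-|\Gamma|^{-1}+\sum_{i=1}^l|\Gamma_i|^{-1}.
\]
For $l\leq2$ this is nonnegative, since $|\Gamma_i|\leq|\Gamma|$. For $l=3$ it is positive, since $\sum|\Gamma_i|^{-1}=1+4|\Gamma|^{-1}$.
\end{proof}

\begin{prop}\label{prop-semicont}
Let $X_0$ be the central fibre of a $\G$-equivariant special test configuration of $X$. Then $\MY(X,\xi)\geq\MY(X_0,\xi)$ for every $\xi\in\mathfrak t$, and $V$ and $\sigma$ are the same for $X$ and $X_0$.
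\end{prop}

\begin{proof}
Intersection numbers involving only $c_1^\T$ are constant in the family, so we need only consider $\widehat c_2^{\,\T}$. We approximate the exponential weight by polynomial weights, as in \cite[Sections 4 and 5]{HI26b}. By continuity, we may assume that $k\xi$ is integral for some positive integer $k$.

Let $X^{(m)}\to\PP^m$ be the bundle with fibre $X$ associated with this one-parameter subgroup. We normalize it so that $u\in\mathfrak t^\vee$ induces the class $\langle u,k\xi\rangle\zeta$, where $\zeta$ is the hyperplane class. For large $m$, the class $A=-K_{X^{(m)}/\PP^m}+km\zeta$ is ample, and the same holds for $X_0$. Put $\beta_i=(\widehat c_2^{\,\T}(X)\cdot c_1^\T(X)^{n-2+i})_\T(\xi)$. The binomial formula gives
\[
\frac{m!\;\widehat c_2(T_{X^{(m)}/\PP^m})\cdot A^{n+m-2}}{(n+m-2)!\,(km)^m}
=\sum_{i=0}^m\frac{m!}{(m-i)!\,m^i}\,\frac{\beta_i}{(n-2+i)!}.
\]
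By dominated convergence, this tends to $V[\widehat c_2^{\,\T}(X)]$ as $m\to\infty$.

Perform this construction on the test configuration, and cut the resulting family by $n+m-2$ general members of a relatively very ample multiple $rA$. Near the central fibre we obtain a $\Q$-Gorenstein family of klt surfaces $\Sigma_t$. By Bertini's theorem, they are smooth suborbifolds of the orbifold loci. By adjunction, $e_\orb(\Sigma_t)$ differs from $\widehat c_2(T_{X_t^{(m)}/\PP^m})\cdot(rA)^{n+m-2}$ by intersection numbers of $A$ and $\zeta$, which do not depend on $t$. Lemma \ref{lem-surface} completes the proof.
\end{proof}

\section{Chern--Weil inequality for singular solitons}\label{sec-CW}

\begin{setup}\label{setup}
Let $X$ be a klt Fano variety with a K\"ahler--Ricci soliton $(\omega,\xi)$ in the sense of \cite{BWN14}. By \cite[Theorems 1.1, 1.3 and 1.5]{BWN14}, the following hold.
\begin{itemize}
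\item $\omega$ is the curvature of a bounded metric on $-K_X$, and it is a smooth K\"ahler form on $X_\reg$.
\item On $X_\reg$, this metric is given by the volume form $e^\theta\omega^n$, where $\theta$ is its Hamiltonian.
\item $\theta$ is bounded, and $\theta_*\omega^{[n]}$ is the Duistermaat--Heckman measure.
\item $(X,\xi)$ is K-polystable. In particular, \eqref{eq-c1} holds.
\end{itemize}
\end{setup}

This section is devoted to the following estimate, in which $|\Rm|^2=\sum|R_{i\bar jk\bar l}|^2$ in a unitary frame.

\begin{thm}\label{thm-CW}
In Setup \ref{setup}, the curvature of $\omega$ on $X_\reg$ is square integrable, and
\[
\av{|\Rm|^2}\leq n-[2\widehat{\ch}{}_2^{\T}(X)].
\]
Equality holds if $X$ is smooth.
\end{thm}

The last assertion is \eqref{eq-CW} with $\cK_g=\Id$.

\subsection{Approximation of the soliton}
Let $\pi\colon Y_0\to X$ and $D$ be as in Subsection \ref{subsec-c2}. Fix a K\"ahler form $\eta$ on $Y_0$ with a moment map. Let $s_i$ be the invariant canonical section of $\cO(D_i)$, measured by a smooth metric with $|s_i|\leq1$, and put $s=\prod s_i$. We identify $\cF\coloneqq T_{Y_0}(ND)$ with $T_X$ over $X_\reg$ by means of $s^N$. The next lemma combines the standard regularity argument (cf.~\cite{BWN14}) with a weighted form of the $L^1$ estimate in \cite{Gue16,DGP24}.

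\begin{lem}\label{lem-approx}
We have $C^{-1}|s|^C\eta\leq\omega\leq C|s|^{-C}\eta$ on $X_\reg$ for some $C>0$. Moreover, for each $N\geq0$ there are K\"ahler forms $\omega_j$ on $Y_0$ and smooth metrics $k_j$ on $\cF$ such that:
\begin{enumerate}
\item the equivariant classes of $\omega_j$ converge to $\pi^*c_1^\T(X)$;
\item $\omega_j\to\omega$, $\theta_j\to\theta$ and $k_j\to g$ in $C^\infty_{\mathrm{loc}}(X_\reg)$, where $\theta_j$ is the Hamiltonian of $\omega_j$;
\item $\int_{Y_0}|\cK_{k_j}-\Id|\,e^{\theta_j}\omega_j^n\to0$, where $\cK_{k_j}$ is taken with respect to $\omega_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\omega=\omega_0+dd^c\varphi$, where $\omega_0$ is pulled back from a Fubini--Study form in $c_1(X)$. If $a_i>-1$ are the discrepancies, then $e^\theta\omega^n=e^{\psi^+-\psi^-}\eta^n$, where
\[
\psi^+=f+\sum_{a_i>0}a_i\log|s_i|^2,\qquad\psi^-=\varphi-\sum_{a_i<0}a_i\log|s_i|^2
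\]
and $f$ is smooth. Define $\psi_j^\pm$ by replacing $|s_i|^2$ with $|s_i|^2+j^{-1}$, and $\varphi$ with the regularized maximum $\widetilde{\max}(\varphi+j^{-1}\log|s|^2,\inf\varphi-2)$. These functions are smooth, uniformly bounded above, and satisfy $dd^c\psi_j^\pm\geq-C\eta$. They converge to $\psi^\pm$ in $C^\infty_{\mathrm{loc}}(X_\reg)$, and $e^{\psi_j^+-\psi_j^-}$ is dominated by a fixed function in $L^{1+\epsilon}$ for some $\epsilon>0$.

We solve
\begin{equation}\label{eq-MA}
e^{\theta_j}\omega_j^n=c_je^{\psi_j^+-\psi_j^-}\eta^n,\qquad\omega_j=\omega_0+j^{-1}\eta+dd^c\varphi_j,\quad\sup\varphi_j=0.
\end{equation}
The normalizing constants satisfy $c_j\to1$. A smooth solution exists by Zhu's continuity method \cite{Zhu00}. No Fano assumption is needed for it: the linearization is $L$, and the estimates below, with $j$ fixed and $\psi=0$, give closedness. The functions $\theta_j$, $Z\varphi_j$ and $Z\psi_j^\pm$ are uniformly bounded by Subsection \ref{subsec-CW}. Hence $\omega_j^n/\eta^n$ is bounded in $L^{1+\epsilon}$, and $\varphi_j$ is uniformly bounded by \cite{EGZ08}.

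Put $t_j=\tr_{\omega_j}\eta$, and form $\Delta$ and $L$ with $\omega_j$. Equation \eqref{eq-MA} gives
\begin{equation}\label{eq-Ric}
\Ric\omega_j-dd^c\theta_j=\Ric\eta-dd^c\psi_j^++dd^c\psi_j^-\geq-(Ct_j+\Delta\psi_j^+)\,\omega_j.
\end{equation}
Applying \eqref{eq-Bochner} to the identity map $(T_{Y_0},\omega_j)\to(T_{Y_0},\eta)$, we get $L(\log t_j+\psi_j^+)\geq-Ct_j-C$. Choose $\psi=\sum\epsilon_i\log|s_i|^2$, with all $\epsilon_i>0$, such that $\omega_0+dd^c\psi\geq C^{-1}\eta$ on $X_\reg$. For a large constant $A$,
\[
L\bigl(\log t_j+\psi_j^++A(\psi-\varphi_j)\bigr)\geq t_j-C.
\]
The function in parentheses attains its maximum in $X_\reg$, so it is uniformly bounded above. Together with \eqref{eq-MA}, this gives $C^{-1}|s|^C\eta\leq\omega_j\leq C|s|^{-C}\eta$.

In particular, the $\theta_j$ are locally uniformly Lipschitz on $X_\reg$. The $C^{2,\alpha}$ estimate of \cite{Wan12} and Schauder theory now give local bounds of every order. Any limit of the $\varphi_j$ is a bounded solution of the weighted Monge--Amp\`ere equation with right-hand side $e^{\psi^+-\psi^-}\eta^n$. Such a solution is unique up to a constant \cite[Theorem 1.2]{BWN14}. Thus $\omega_j\to\omega$ and $\theta_j\to\theta$, and the growth bound for $\omega$ follows.

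Let $\chi_j=\widetilde{\max}(\log|s|^2,-j)$. Let $k_j$ be the metric on $\cF$ induced by $\omega_j$ and the metric $|\cdot|^2e^{-\chi_j}$ on $\cO(D)$. Then (1) and (2) hold, and $\cK_{k_j}\to\Id$ locally uniformly on $X_\reg$. By the equality in \eqref{eq-Ric}, for large $C$ and $C'$,
\[
|\cK_{k_j}-\Id|\leq C'\tr_{\omega_j}\beta_j,\qquad\beta_j\coloneqq\omega_j+C\eta+dd^c(\psi_j^++\psi_j^-+\chi_j)>0.
\]
On $X_\reg$, the forms $\beta_j$ converge to $\beta=\omega+C\eta+dd^c\varphi+\gamma$. Here $\gamma$ is a smooth closed form on $Y_0$ whose class is a combination of the $D_i$. Since $\varphi$ is bounded and $D_i\cdot\{\omega_0\}^{n-1}=0$,
\[
\int_{X_\reg}\beta\wedge\omega^{n-1}=\int_{Y_0}(\omega_0+C\eta)\wedge\omega_0^{n-1}=\lim_j\int_{Y_0}\beta_j\wedge\omega_j^{n-1}.
\]
So no mass of $\beta_j\wedge\omega_j^{n-1}$ escapes to $D$. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm-CW}}
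Take $p=\pi\circ q\colon Y\to X$ and $E$ as in Lemma \ref{lem-cover}. Let $W\subset p^{-1}(X_\reg)$ be the connected open set where $p$ is \'etale. We also write $\omega$, $g$ and $\theta$ for their pull-backs.

\subsubsection{Decomposition by holonomy}
Write $E|_W=T_W=\bigoplus_aT_a$ as an orthogonal sum of minimal nonzero $\T$-invariant parallel complex subbundles. Let $r_a=\rk T_a$, and let $\Pi_a$ be the projection onto $T_a$. It is holomorphic and bounded with respect to $g$, so it extends to $p^{-1}(X_\reg)$. By the growth bound in Lemma \ref{lem-approx}, it is rational on $Y$.

The partial sums of the $T_a$ therefore define an equivariant rational section of a flag bundle of $E$. After resolving it, we may assume that $E$ is filtered by equivariant subbundles whose graded pieces $E_a$ extend the $T_a$. For large $N$, the inclusions $T_a\subset T_W$ extend to equivariant morphisms
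\[
\iota_a\colon E_a\longrightarrow q^*\cF.
\]

Pull back the data of Lemma \ref{lem-approx}, and add to $q^*\omega_j$ a small multiple $\epsilon_j$ of a K\"ahler form on $Y$. For a fixed bundle metric, the form $(\cK-\Id)e^\theta\omega^n$ depends continuously on $(\omega,\theta)$, even where $\omega$ degenerates. If $\epsilon_j\to0$ fast enough, then (1)--(3) of Lemma \ref{lem-approx} hold on $Y$, with $W$ in place of $X_\reg$. We keep the notation $\omega_j,k_j$, and write $\deg_j$ and $\av\cdot_j$ for the corresponding degrees and averages.

\subsubsection{Stability of the graded pieces}
Theorem \ref{thm-HL}(1), applied to $\iota_a(E_a)\subset q^*\cF$, gives $\limsup_j\deg_jE_a\leq r_a$. On the other hand, $\sum_a\deg_jE_a\to n$ by Lemma \ref{lem-cover} and \eqref{eq-c1}. Hence
\begin{equation}\label{eq-degree}
\deg_jE_a\longrightarrow r_a\qquad\text{for every }a.
\end{equation}

We claim that $E_a$ is stable with respect to $\omega_j$ for large $j$. Otherwise, along a subsequence, there are equivariant subsheaves $\mathcal S_j\subset E_a$ of a fixed rank $0<r<r_a$ with $\deg_j\mathcal S_j\geq r-o(1)$. Let $P_j$ be the $k_j$-orthogonal projection onto $\iota_a(\mathcal S_j)$. Theorem \ref{thm-HL}(1) gives $\av{|\bar\partial P_j|^2}_j\to0$. Since $P_j$ is self-adjoint, its full covariant derivative tends to zero in $L^2$. By Rellich's theorem, a subsequence converges in $L^2_{\mathrm{loc}}(W)$ to an invariant parallel projection of rank $r$ with image in $T_a$. This contradicts the minimality of $T_a$.

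Fix $a$, and write $\iota=\iota_a$. By Theorem \ref{thm-HL}(2) and \eqref{eq-degree}, there are metrics $h_j$ on $E_a$ with $\cK_{h_j}=\lambda_j\Id$ and $\lambda_j\to1$. Formula \eqref{eq-CW} shows that
\begin{equation}\label{eq-energy}
\av{|F_{h_j}|^2}_j\longrightarrow r_a-\frac{(2\ch_2^\T(E_a)\cdot e^{p^*c_1^\T(X)})_\T(\xi)}{V\deg p}.
\end{equation}

\subsubsection{Comparison of $h_j$ with the soliton}
The graph of $\iota$ is an equivariant subbundle of $(E_a\oplus q^*\cF,h_j\oplus k_j)$ isomorphic to $E_a$. The orthogonal projection onto it is
\[
G_j=\begin{pmatrix}A_j&A_j\iota^*\\ \iota A_j&\iota A_j\iota^*\end{pmatrix},\qquad A_j=(\Id+\iota^*\iota)^{-1},
\]
where adjoints are taken with $h_j$ and $k_j$. Put $Q_j=\iota A_j\iota^*$ and $\tau_j=2\iota A_j$. Then
\begin{equation}\label{eq-contraction}
0\leq Q_j\leq\Id,\qquad\tau_j\tau_j^*=4(Q_j-Q_j^2)\leq\Id.
\end{equation}

When $h_j$ is multiplied by a constant running from $0$ to $\infty$, the mean of $\tr Q_j$ over a fixed ball in $W$ decreases from $r_a$ to $0$. We normalize $h_j$ so that this mean is $r_a/2$. This does not change $F_{h_j}$ or $\cK_{h_j}$. Theorem \ref{thm-HL}(1), Lemma \ref{lem-approx}(3) and \eqref{eq-degree} give
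\[
\av{|\bar\partial G_j|^2}_j\leq\av{\tr\bigl(G_j(\cK_{h_j}\oplus\cK_{k_j})\bigr)}_j-\deg_jE_a\longrightarrow0.
\]
The connection on the direct sum is block diagonal. Thus $\nabla Q_j$ and $\nabla\tau_j$ tend to zero in $L^2$.

Along a subsequence, $Q_j$ converges in $L^2_{\mathrm{loc}}(W)$ to an invariant parallel self-adjoint endomorphism with image in $T_a$. By minimality and our normalization, the limit is $\frac12\Pi_a$. Hence $\tau_j\tau_j^*\to\Pi_a$ in $L^2_{\mathrm{loc}}(W)$ by \eqref{eq-contraction}.

Now consider the following identity between forms with values in $\operatorname{End}(q^*\cF)$:
\[
F_{k_j}\tau_j\tau_j^*-\tau_jF_{h_j}\tau_j^*=d^\nabla\bigl((\nabla\tau_j)\tau_j^*\bigr)+\nabla\tau_j\wedge\nabla\tau_j^*.
\]
The operator $d^\nabla$ on the right involves only $k_j$, which converges smoothly on $W$. The right-hand side therefore tends to zero in distributions, and so $\tau_jF_{h_j}\tau_j^*\to F_g\Pi_a$ in distributions on $W$. By \eqref{eq-contraction}, $|\tau_jF_{h_j}\tau_j^*|\leq|F_{h_j}|$. Weak lower semicontinuity of the $L^2$ norm on an exhaustion of $W$ yields
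\[
\frac1{V\deg p}\int_W|F_g\Pi_a|^2e^\theta\omega^{[n]}\leq\lim_j\av{|F_{h_j}|^2}_j.
\]
Finally, we sum over $a$. The left-hand sides add up to $\av{|\Rm|^2}$. By \eqref{eq-energy} and Lemma \ref{lem-cover}, the right-hand sides add up to $n-[2\widehat{\ch}{}_2^{\T}(X)]$. \qed

\section{Equivariant Miyaoka--Yau inequality for K-semistable pairs}\label{sec-MY}

\subsection{Integral identities and a variance estimate}
In this subsection we assume Setup \ref{setup} with $n\geq2$, and work on $X_\reg$. Put
\[
w\coloneqq|\partial\theta|^2=Z\theta,\qquad H\coloneqq(\theta_{i\bar j})=\Ric-g,\qquad S\coloneqq\tr\Ric=n+\Delta\theta.
\]
The Hamiltonian of the metric $e^\theta\omega^n$ on $-K_X$ is $-\Delta\theta-w$, and this equals $\theta$. Moreover, $Z$ is an invariant holomorphic section of $T_X$, so \eqref{eq-Bochner} applies to it. We obtain
\begin{equation}\label{eq-pointwise}
\Delta\theta=-\theta-w,\qquad Lw=|H|^2-w,\qquad|\partial w|^2=|HZ|^2\leq w|H|^2.
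\end{equation}
On a compact manifold, the following identities are standard integrations by parts. We justify them in the singular case.

\begin{lem}\label{lem-identities}
We have
\[
\av w=\av{|H|^2}=\sigma^2,\qquad\av{|\Ric|^2}=n-\sigma^2>0,
\]
\[
\av{Zw}=\av{\theta w},\qquad\av{w|H|^2}+\av{|\partial w|^2}=\av{w^2}<\infty.
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm-CW} and \eqref{eq-pointwise}, $H$ and $w$ are in $L^2$. Since $\omega$ has bounded potentials, $\log(1-\log|s|^2)$ has finite Dirichlet energy. This provides exhausting cut-off functions on $X_\reg$ whose gradients tend to zero in $L^2$. Hence an $L^2$ vector field with integrable weighted divergence has weighted divergence of average zero.

Since $L\theta=-\theta$, it follows that $\av{Zf}=\av{\theta f}$ for every bounded smooth invariant function $f$ with $Zf\in L^1$. Taking $f=\theta$ gives $\av w=\sigma^2$. Taking $f=e^{-\theta}$ gives
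\begin{equation}\label{eq-scal}
\int_{X_\reg}(S-n)\,\omega^n=0.
\end{equation}
As $|Zw|\leq w|H|\in L^1$, truncations of $w$ give $\av{Zw}=\av{\theta w}$.

For $\gamma\in C_c^\infty([0,\infty))$, the same principle gives
\[
\av{\gamma(w)(|H|^2-w)+\gamma'(w)|\partial w|^2}=0.
\]
This remains true when $\gamma$ is only eventually constant. Indeed, multiply $\gamma(w)$ by a cut-off $\chi(w/R)$. By \eqref{eq-pointwise}, the additional term is bounded by $C|H|^21_{\{w\geq R\}}$, whose integral tends to zero as $R\to\infty$. Taking $\gamma=1$ gives $\av{|H|^2}=\sigma^2$. Letting $\gamma(w)\uparrow w$ and $\gamma'\uparrow1$ gives the last identity by monotone convergence.

Finally, $|\Ric|^2=n+2\Delta\theta+|H|^2$ has average $n-\sigma^2$. This is positive by \eqref{eq-scal}.
\end{proof}

\begin{lem}\label{lem-variance}
With $\rho$ as in Theorem \ref{thm-refined}, we have
\[
\av{(\Delta\theta)^2}\leq\bigl(1+(n-1)\rho\bigr)\sigma^2.
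\]
\end{lem}

\begin{proof}
We may assume that $\sigma>0$. Set
\[
v\coloneqq\av{w^2}-\sigma^4,\qquad P\coloneqq\av{(\Delta\theta)^2}-\sigma^2=\av{w^2}+2\av{\theta w}.
\]
Thus $v$ is the variance of $w$. The manifold $X_\reg$ carries a complete K\"ahler metric, and our metric on $-K_X$ has curvature $\omega$. The $L^2$ estimate of \cite{Dem82}, for $(n,1)$-forms with values in $-K_X$, gives a function $u$ with $\bar\partial u=\bar\partial w$ and $\av{|u|^2}\leq\av{|\partial w|^2}$. By normality, $w-u$ is constant. We obtain the Poincar\'e inequality $v\leq\av{|\partial w|^2}$.

Where $w>0$, let $y$ be the trace of the restriction of the Hermitian form $H$ to $Z^\perp$. Then
\[
w|H|^2\geq|\partial w|^2+\frac{wy^2}{n-1},\qquad wy=w\Delta\theta-Zw.
\]
Lemma \ref{lem-identities} gives $\av{wy}=-P$, and so $\av{wy^2}\geq P^2/\sigma^2$ by the Cauchy--Schwarz inequality. The last identity of that lemma now yields
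\[
v+\sigma^4=\av{w^2}\geq2\av{|\partial w|^2}+\frac{\av{wy^2}}{n-1}\geq2v+\frac{P^2}{(n-1)\sigma^2}.
\]
In particular $v\leq\sigma^4$. Since $\av\theta=0$, we get $\av{\theta w}\leq\sigma\sqrt v\leq\sigma^3$. Therefore $P\leq v+\sigma^4+2\sigma^3$, and
\[
P+\frac{P^2}{(n-1)\sigma^2}\leq2\sigma^4+2\sigma^3.
\]
The larger root of the corresponding quadratic equation is $(n-1)\rho\sigma^2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-refined}}
First assume that $X$ has a soliton with vector $\xi$. The orthogonal decomposition of a K\"ahler curvature tensor gives
\[
|\Rm|^2=|\mathrm B|^2+\frac4{n+2}|\Ric^\circ|^2+\frac2{n(n+1)}S^2,\qquad|\Ric|^2=|\Ric^\circ|^2+\frac{S^2}n.
\]
By \eqref{eq-c1}, Theorem \ref{thm-CW} and Lemma \ref{lem-identities},
\begin{equation}\label{eq-master}
\begin{aligned}
\MY(X,\xi)&=[c_1^\T(X)^2]-(n+1)[2\widehat{\ch}{}_2^{\T}(X)]\\
&\geq(n+1)\av{|\Rm|^2}-2n+\sigma^2\\
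&=-\sigma^2+\av{(n+1)|\Rm|^2-2|\Ric|^2}\\
&=-\sigma^2+(n+1)\av{|\mathrm B|^2}+\frac{2n}{n+2}\av{|\Ric^\circ|^2}.
\end{aligned}
\end{equation}
For smooth $X$ this is an equality, namely \eqref{eq-identity}. Since $\sigma^2<n$ by Lemma \ref{lem-identities}, we obtain \eqref{eq-main}. Lemma \ref{lem-variance} gives
\[
\av{|\Ric^\circ|^2}=\sigma^2-\frac1n\av{(\Delta\theta)^2}\geq\frac{n-1}n(1-\rho)\sigma^2.
\]
Substituting this in \eqref{eq-master} proves the inequality of Theorem \ref{thm-refined}. For $n\geq5$, the stated condition on $\sigma$ is equivalent to $\rho\leq\frac{n-4}{2(n-1)}$.

Now let $(X,\xi)$ be K-semistable. We may take $\T$ to be the closure of $\exp(\R\xi)$. There is a $\G$-equivariant special test configuration whose central fibre $(X_0,\xi)$ is K-polystable \cite[Theorem 1.3]{HaLi24}. Every K-polystable pair admits a soliton with vector $\xi$ \cite[Theorem 1.3]{BLXZ23}. The inequalities thus hold for $X_0$, and Proposition \ref{prop-semicont} transfers them to $X$.

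Suppose that $\MY(X,\xi)=-\sigma^2$. By \eqref{eq-master}, the soliton on $X_0$ has $\Ric^\circ=0$. Since $n\geq2$, Schur's lemma shows that $S$ is constant, and $S=n$ by \eqref{eq-scal}. Hence $H=0$, so $\sigma=0$ and $\xi=0$. Thus $X$ is K-semistable and attains equality in the ordinary Miyaoka--Yau inequality. Its canonical extension sheaf is semistable by \cite{DGP24}. By \cite[Theorem 1.3]{GKP22}, a klt Fano variety with semistable canonical extension which attains this equality is a quotient of $\PP^n$ by a finite group acting freely in codimension one. Conversely, such a quotient has $\MY(X,0)=0$. \qed

\subsection{Comparison of the correction terms}

\begin{prop}\label{prop-compare}
In the setting of Theorem \ref{thm-main}, assume that $\xi\neq0$. Then
\[
\sigma^2<\min\{9,\,2(n+1)\}\,\ell_\xi^2.
\]
\end{prop}

\begin{proof}
The Duistermaat--Heckman measure is log-concave \cite{Oko96}. So $\theta$ has a centred log-concave density under the weighted probability measure. Let $p$ and $q$ be the probabilities of $\{\theta<0\}$ and $\{\theta>0\}$, and put $m=\av{\theta_+}=\av{\theta_-}$. Gr\"unbaum's inequality \cite[Lemma 5.4]{LV07} says that $p,q\geq1/e$.

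A nonnegative log-concave random variable has a log-concave tail function. This crosses the tail of the exponential variable with the same mean at most once, from above. Consequently, the expectation of a convex function is at most its value for that exponential variable. Applying this to $|\theta|$, conditioned on each sign, gives
\[
\sigma^2\leq\frac{2m^2}p+\frac{2m^2}q\leq\frac{2e^2}{e-1}m^2<9m^2,
\qquad
\av{e^{-\theta}1_{\{\theta>0\}}}\leq\frac{q^2}{q+m}.
\]
Also $\av{e^{-\theta}1_{\{\theta<0\}}}\geq p+m$. The unweighted probability $q_0$ of $\{\theta>0\}$ therefore satisfies
\[
q_0\leq\frac{q^2}{(p+m)(q+m)+q^2}\leq\frac{q^2}{q+m}.
\]
The function inside the absolute value in \eqref{eq-HI} has weighted mean zero. Integrating its negative over $\{\theta>0\}$, we find
\[
\ell_\xi\geq m+q-q_0\geq m\Bigl(1+\frac q{q+m}\Bigr).
\]
This proves $\sigma^2<9\ell_\xi^2$, which suffices for $n\geq4$.

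Suppose that $n\leq3$. The Cauchy--Schwarz inequality gives $m\leq\sigma\sqrt{pq}$, and $\sigma^2<3$. Hence $m/q\leq\sqrt{3(e-1)}<2.3$ and $\ell_\xi>1.3\,m$. It follows that $\sigma^2<9m^2<6\ell_\xi^2$.
\end{proof}

\subsection{Outlook}
For manifolds, Theorem \ref{thm-sharp} establishes optimality only as $n\to\infty$. We do not decide whether every smooth soliton of dimension $2\leq n\leq5$ satisfies $\MY(X,\xi)\geq0$. By Example \ref{ex-large}, a proof would have to distinguish manifolds from orbifolds. We also do not treat K-unstable pairs, for which \cite[Section 6]{HI26b} gives a bound in the smooth case in terms of the weighted delta invariant.

\section{Examples}\label{sec-examples}

Let $X$ be a simplicial toric Fano variety with primitive ray generators $v_i$. We write $D_i$ for the equivariant classes of the toric divisors, and set $P_b=\{u\mid\langle u,v_i\rangle\geq-b_i\}$. For $b$ near $\mathbf 1=(1,\dots,1)$,
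\begin{equation}\label{eq-toric-volume}
(e^{\sum b_iD_i})_\T(\xi)=\int_{P_b}e^{\langle u,\xi\rangle}du.
\end{equation}
By \cite{WZ04,BB13}, $X$ has a soliton, and its vector is the unique $\xi$ with $\int_{P_{\mathbf 1}}ue^{\langle u,\xi\rangle}du=0$. The orbifold Euler sequence gives $2\widehat{\ch}{}_2^{\T}(X)=\sum D_i^2$. Thus
\begin{equation}\label{eq-toric}
\MY(X,\xi)=n(n-1)+\sigma^2-(n+1)\sum_i[D_i^2].
\end{equation}

\subsection{Sharpness for large variance}

\begin{ex}\label{ex-large}
Let $v_1,\dots,v_n$ be the standard basis of $\R^n$, let $v_0=-(1,\dots,1)/d$, and take the lattice that these vectors generate. They define $\PP(1,\dots,1,d)$. For $d=n-1$, adding $v_\infty=-v_0$ gives $\PP_{\PP^{n-1}}(\cO\oplus\cO(n-1))$.

By symmetry, $\xi=-\tau(1,\dots,1)$. Put $B=b_1+\dots+b_n$ and $x=B+\sum u_i$. Up to a constant factor, \eqref{eq-toric-volume} equals
\begin{equation}\label{eq-gamma}
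e^{\tau B}\int_\alpha^{B+db_0}x^{n-1}e^{-\tau x}dx,
\end{equation}
where $\alpha=0$ in the first case and $\alpha=B-db_\infty$ in the second. At $b=\mathbf 1$, the law of $x$ is the Gamma distribution of shape $n$ and rate $\tau$, conditioned on $[0,n+d]$ or on $[1,2n-1]$, respectively. We have $\theta=\tau(n-x)$, and the soliton condition is $\av x=n$.

Let $d\to\infty$ in the first case and $n\to\infty$ in the second. Uniformly for $|\tau-1|\leq\frac1{10}$, the omitted Gamma tails and their first two moments are exponentially small. By Stirling's formula, so are the Gamma density and its derivative at those endpoints which depend on $b$. The untruncated distribution has mean $n/\tau$ and variance $n/\tau^2$. Hence $\tau-1$ and $\sigma^2-n$ are exponentially small.

Now differentiate \eqref{eq-gamma} twice in each $b_i$. Apart from endpoint terms, only the factor $e^{\tau B}$ contributes, so $\sum[D_i^2]-n\tau^2$ is exponentially small. Formula \eqref{eq-toric} gives
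\[
\MY(X,\xi)=n^2-n(n+1)+o(1)=-n+o(1).
\]
This proves Theorem \ref{thm-sharp}(1) and (2).
\end{ex}

\subsection{Sharpness for small variance}

\begin{ex}\label{ex-small}
Let $X$ be a well-formed weighted projective space, with weights $a_0,\dots,a_n$ rescaled so that $\sum a_i=1$. The functions $y_i=a_i(1+\langle u,v_i\rangle)$ identify $P_{\mathbf 1}$ with the standard simplex. Write $\theta=\sum t_i(y_i-a_i)$ with $\sum t_i=0$. The soliton condition is $a_i=\av{y_i}$.

Put $p_k=\sum t_i^k$ and $z_i=t_i^2-p_2/(n+1)$. The logarithm of the mean of $e^{\sum t_iy_i}$ over the simplex is
\[
\frac{p_2}{2(n+1)(n+2)}+\frac{p_3}{3(n+1)(n+2)(n+3)}+O(|t|^4).
\]
Differentiating, we obtain $\sigma^2=\frac{p_2}{(n+1)(n+2)}+O(|t|^3)$ and
\[
\alpha_i\coloneqq(n+1)a_i-1=\frac{t_i}{n+2}+\frac{z_i}{(n+2)(n+3)}+O(|t|^3).
\]
Thus $t\mapsto a$ is a local diffeomorphism at $0$. Since rescaled well-formed weights are dense in the simplex, a dense set of small $t$ occurs.

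Put $\bar t=\sum a_it_i$. The class $D_i-a_ic_1^\T(X)$ is pulled back from a point. Restricting it to the fixed point outside the $i$-th toric divisor shows that its value at $\xi$ is $a_i(\bar t-t_i)$. By \eqref{eq-c1},
\[
[D_i]=a_i(n-t_i+\bar t),\qquad[D_i^2]=[D_i]^2-(n-\sigma^2)a_i^2.
\]
It follows that
\[
\beta_i\coloneqq(n+1)[D_i]-n=-\frac{2t_i}{n+2}-\frac{3z_i}{(n+2)(n+3)}+O(|t|^3).
\]
Since $\sum\alpha_i=\sum\beta_i=0$, formula \eqref{eq-toric} becomes
\begin{align*}
(n+1)\MY(X,\xi)&=(n-\sigma^2)\sum\alpha_i^2-\sum\beta_i^2\\
&=\frac{(n-4)p_2}{(n+2)^2}+\frac{2(n-6)p_3}{(n+2)^2(n+3)}+O(|t|^4).
\end{align*}
Therefore $\MY(X,\xi)/\sigma^2\to\frac{n-4}{n+2}$ as $t\to0$. For $n\leq3$, the Miyaoka--Yau number is negative for all small $t\neq0$. For $n=4$, it is negative when $t$ is small and its direction is close to that of $(4,-1,-1,-1,-1)$. This proves Theorem \ref{thm-sharp}(3).
\end{ex}

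\end{document}
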